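\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Entropy of Gaussian quadratic forms]{Entropy of Gaussian quadratic forms: Schur concavity and the indefinite case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on the differential entropy of weighted sums of $n$ i.i.d.\ Gamma$(\alpha)$ random variables, both for every $\alpha>0$. For nonnegative weights, the entropy is a strictly Schur concave function of the squared weights. This strengthens the theorem of Bartczak, Nayar and Zwara that equal weights give the maximum. For real weights and a given variance, the entropy never exceeds that of a symmetrized gamma distribution of shape $n\alpha/2$. When $n$ is even this bound is attained, exactly by weights of equal modulus half of which are positive, as those authors predicted. In particular, we find the Gaussian quadratic forms of largest entropy, definite or not, in any even number of variables.
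\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $h(X)=-\int f\ln f$ denote the differential entropy of a real random variable $X$ with density $f$. If $X$ has finite variance, then $h(X)$ is well defined in $[-\infty,\infty)$ and the deficit
\[
D(X)=\tfrac12\ln\big(2\pi e\var(X)\big)-h(X)
\]
is nonnegative, being the relative entropy of $X$ with respect to the Gaussian law with the same mean and variance. By a theorem of Artstein, Ball, Barthe and Naor \cite{ABBN}, the deficit of a sum of i.i.d.\ random variables does not increase with the number of summands. Much less is understood when the number of summands is fixed and their weights vary. The following problem was put forward by Bartczak, Nayar and Zwara in \cite{BNZ}.

\begin{prob}\label{prob}
Let $X_1,\ldots,X_n$ be i.i.d.\ with finite variance, and write $S_d=\sum_{i=1}^n d_iX_i$. Which $d\in S^{n-1}_+$, and which $d\in S^{n-1}$, make $h(S_d)$ largest?
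\end{prob}

\noindent Here $S^{n-1}$ is the unit sphere of $\R^n$, on which $\var(S_d)$ is constant, and $S_+^{n-1}$ consists of its points with nonnegative coordinates. The main theorem of \cite{BNZ} says that for Gamma$(\alpha)$ summands and $n\geq 1/\alpha$ the only maximizer on $S^{n-1}_+$ is the vector with equal coordinates. We strengthen this in two ways: we compare any two points of $S_+^{n-1}$ whose squares are comparable in the Schur order, and we treat the whole sphere.

We need a little notation. The Gamma$(\alpha)$ distribution has density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $(0,\infty)$, and $V_\beta$ stands for the difference of two independent Gamma$(\beta)$ random variables. We write $X\sim Y$ if $X$ and $Y$ have the same law, $\phi_X(s)=\E e^{isX}$ and $\widehat u(s)=\int e^{isx}u(x)\dd x$. For $x,y\in\R^n$, the relation $x\prec y$ means that for each $k$ the sum of the $k$ largest coordinates of $x$ is at most the corresponding sum for $y$, the two being equal for $k=n$. Finally, $a^2=(a_1^2,\ldots,a_n^2)$.

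These are our two main results.

\begin{thm}\label{thm:schur}
Let $\alpha>0$, $n\geq1$, and let $X_1,\ldots,X_n$ be i.i.d.\ Gamma$(\alpha)$. If $a,b\in S_+^{n-1}$ and $a^2\prec b^2$, then
\[
h\left(\sum_{i=1}^n b_iX_i\right)\leq h\left(\sum_{i=1}^n a_iX_i\right).
\]
Equality holds exactly when $a$ is a permutation of $b$.
\end{thm}

\begin{thm}\label{thm:signed}
Let $\alpha>0$, $n\geq1$, and let $X_1,\ldots,X_n$ be i.i.d.\ Gamma$(\alpha)$. For every $d\in S^{n-1}$,
\[
h\left(\sum_{i=1}^n d_iX_i\right)\leq h\left(\frac{1}{\sqrt n}V_{n\alpha/2}\right).
\]
Equality holds exactly when $n$ is even, half of the $d_i$ equal $1/\sqrt n$, and the others equal $-1/\sqrt n$.
\end{thm}

\noindent The theorem of \cite{BNZ} is the case $a=(n^{-1/2},\ldots,n^{-1/2})$, $n\geq1/\alpha$, of Theorem \ref{thm:schur}. For even $n$, Theorem \ref{thm:signed} with $\alpha=1/2$ and $\alpha=1$ answers Questions 1 and 2 of \cite{BNZ} and confirms the maximizers proposed there. For odd $n\geq3$ we do not find the exact maximum over $S^{n-1}$, but our bound is within $O(n^{-3})$ of it, see Remark \ref{rem:asymp}.

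We now review what was known. Eskenazis, Nayar and Tkocz \cite{ENT} proved the inequality of Theorem \ref{thm:schur} for summands that are Gaussian mixtures. It is not a general phenomenon: Madiman, Nayar and Tkocz \cite{MNT} showed that it can fail for symmetric log-concave summands. For uniform summands, Problem \ref{prob} is the subject of the recent preprints of Pang \cite{Pang}, who treats $n\geq150$, and of Vu Khac Ky \cite{Vu}. For gamma summands, the closest work after \cite{BNZ} is that of Chasapis, Singh and Tkocz \cite{CST}. They established Schur monotonicity for expectations of completely monotone functions of $S_d$ and deduced a short proof of the inequality of \cite{BNZ}. They also showed that for $n<1/\alpha$ equal weights maximize the R\'enyi entropies of orders above one on $S_+^{n-1}$, which covers Shannon entropy in the limit. The entropy comparisons of \cite{BNZ,CST} all have the equally weighted sum on one side, and they use its explicit density. Weights of both signs were considered by Brazitikos, Rapaport and Tkocz \cite{BRT}, who bounded $D(X)$ from below in terms of cumulants. Their bound gives the correct leading term of $\inf_d D(S_d)$ as $n\to\infty$, but does not identify the extremal value or the extremizers for a given $n$.

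The case $\alpha=1/2$ concerns quadratic forms.

\begin{definition}
If $A$ is a real symmetric $n\times n$ matrix and $G_n$ is a standard Gaussian vector in $\R^n$, we call $X_A=\langle AG_n,G_n\rangle$ a \emph{Gaussian quadratic form} in $n$ variables.
\end{definition}

\begin{cor}\label{cor:forms}
Let $A$ and $B$ be nonzero real symmetric $n\times n$ matrices.
\begin{itemize}
\item[(a)] If $A$ and $B$ are positive semi-definite and their vectors of eigenvalues satisfy $\lambda(A)^2\prec\lambda(B)^2$, then $h(X_B)\leq h(X_A)$, strictly unless $A$ and $B$ are similar.
\item[(b)] With no assumption on the signs of the eigenvalues,
\[
h(X_A)\leq h(V_{n/4})+\tfrac12\ln\var(X_A)-\tfrac12\ln(n/2),
\]
that is, $D(X_A)\geq D(V_{n/4})$. Equality holds exactly when $\tr A=0$ and $A^2$ is a multiple of the identity.
\end{itemize}
\end{cor}

\begin{rem}\label{rem:asymp}
The variable $V_{n\alpha/2}$ is a sum of $n$ independent copies of $V_{\alpha/2}$, whose standardized third and fourth cumulants are $0$ and $6/\alpha$. For fixed $\alpha$, the expansion of Bobkov, Chistyakov and G\"otze \cite{BCG} therefore gives
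\[
D(V_{n\alpha/2})=\frac{3}{4\alpha^2n^2}+O(n^{-3}).
\]
For odd $n\geq3$ we may set one weight equal to zero, so the infimum of $D(S_d)$ over $S^{n-1}$ lies between $D(V_{n\alpha/2})$ and $D(V_{(n-1)\alpha/2})$. These two numbers differ by $O(n^{-3})$.
\end{rem}

Corollary \ref{cor:forms} is derived in Section \ref{sec:cor}. In Section \ref{sec:score} we determine the shape of the score function of $S_d$ for positive weights, and in Section \ref{sec:schur} we use it to prove Theorem \ref{thm:schur}. Section \ref{sec:phases} contains a general bound on entropy in terms of the modulus of the characteristic function, from which Theorem \ref{thm:signed} follows in Section \ref{sec:signed}. The last three sections give an application to channel capacities, open problems, and comments on the origins of the methods.

\section{Proof of Corollary \ref{cor:forms}}\label{sec:cor}

Let $X_1,\ldots,X_n$ be i.i.d.\ Gamma$(1/2)$, so that $2X_i$ is distributed as the square of a standard Gaussian variable. Diagonalizing $A$ in an orthonormal basis gives $X_A\sim2\sum_i\lambda_i(A)X_i$ and $\var(X_A)=2|\lambda(A)|^2$. With $d=\lambda(A)/|\lambda(A)|\in S^{n-1}$ we get
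\[
h(X_A)=h(S_d)+\tfrac12\ln\big(2\var(X_A)\big).
\]
In (a) the two forms have the same variance, and Theorem \ref{thm:schur} applies. Part (b) follows from Theorem \ref{thm:signed}, whose equality condition says that the $d_i^2$ are all equal and $\sum_i d_i=0$. \qed

\section{The shape of the score function}\label{sec:score}

By the \emph{score} of a positive smooth density $f$ on $(0,\infty)$ we mean $\rho=-f'/f$.

\begin{definition}\label{def:regular}
A probability density $f$ on $(0,\infty)$ is \emph{regular} if
\begin{itemize}
\item[(a)] $f(x)=x^{\kappa-1}F(x)$ for some $\kappa>0$ and some positive $C^\infty$ function $F$ on $[0,\infty)$;
\item[(b)] there is $x_0\in[0,\infty]$ such that the score satisfies $\rho'>0$ and $\rho''<0$ on $(0,x_0)$, and $\rho'\leq0$ on $(x_0,\infty)$.
\end{itemize}
\end{definition}

Our aim is to show that $S_d$ has a regular density when all weights are positive. We shall obtain this density from a log-convex one by repeated use of the next lemma.

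\begin{lemma}\label{lem:step}
If $f$ is regular and $\lambda>0$, then the convolution $g$ of $f$ with the exponential density $\lambda e^{-\lambda x}\1_{(0,\infty)}(x)$ is regular.
\end{lemma}

\begin{proof}
Since
\[
g(x)=\lambda x^{\kappa}\int_0^1t^{\kappa-1}F(xt)e^{-\lambda x(1-t)}\dd t,
\]
condition (a) holds with $\kappa+1$ in place of $\kappa$. Let $\rho$ and $r$ be the scores of $f$ and $g$. The formula also shows that $r'=\kappa x^{-2}+O(1)$ and $r''=-2\kappa x^{-3}+O(1)$ as $x\to0^+$. Put
\[
v=\lambda f/g>0,\qquad \delta=\rho-r,\qquad \xi=\delta'-\delta^2.
\]
The equation $g'=\lambda(f-g)$ reads $r=\lambda-v$, and logarithmic differentiation of $v$ gives $v'=-v\delta$. Hence
\begin{equation}\label{eq:r}
r'=v\delta,\qquad r''=v\xi.
\end{equation}
In particular $\delta>0$ and $\xi<0$ near $0$. From $\delta'=\rho'-r'$ and $\xi'=\rho''-r''-2\delta(\xi+\delta^2)$ we obtain
\begin{equation}\label{eq:ode}
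\delta'+v\delta=\rho',\qquad \xi'+(v+2\delta)\xi=\rho''-2\delta^3.
\end{equation}

Let $x_0$ be the point associated with $f$. By the first equation in \eqref{eq:ode}, the product of $\delta$ with a positive integrating factor is increasing on $(0,x_0)$ and nonincreasing on $(x_0,\infty)$. As it is positive near $0$, there is $x_1\in(0,\infty]$, $x_1\geq x_0$, such that $\delta>0$ on $(0,x_1)$ and $\delta\leq0$ on $(x_1,\infty)$.

On $(0,x_0)$ the right-hand side of the second equation is now seen to be negative. Thus the product of $\xi$ with a positive integrating factor decreases there, and $\xi(x)<0$ for all positive real $x\leq x_0$. On $(x_0,x_1)$ we have directly $\xi=\rho'-v\delta-\delta^2<0$. By \eqref{eq:r}, the density $g$ satisfies (b) with the point $x_1$.
\end{proof}

We use the following theorem of Steutel \cite{St}, see also \cite[Section 51]{Sato}. If $\eta:(0,\infty)\to[0,1]$ is measurable and vanishes near $0$, then
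\begin{equation}\label{eq:steutel}
Q_\eta(s)=\exp\left(-\int_0^\infty\Big(\frac1t-\frac1{t+s}\Big)\eta(t)\dd t\right),\qquad s\geq0,
\end{equation}
is the Laplace transform of a mixture of exponential distributions, possibly with an atom at zero.

\begin{lemma}\label{lem:regular}
If $X_1,\ldots,X_n$ are i.i.d.\ Gamma$(\alpha)$ and $d\in(0,\infty)^n$, then $S_d$ has a regular density.
\end{lemma}

\begin{proof}
Let $N(t)=\alpha\,\#\{i:1/d_i\leq t\}$. Since $\int_\lambda^\infty(\frac1t-\frac1{t+s})\dd t=\ln(1+s/\lambda)$, the Laplace transform $\prod_i(1+d_is)^{-\alpha}$ of $S_d$ is given by the right-hand side of \eqref{eq:steutel} with $N$ in place of $\eta$. Write $n\alpha=m+\kappa$ with an integer $m\geq0$ and $\kappa\in(0,1]$. For $1\leq j\leq m$ let $\lambda_j=\min\{t:N(t)>j\}$, and set $\eta=N-\sum_{j=1}^m\1_{[\lambda_j,\infty)}$. The last sum, evaluated at $t$, counts the positive integers smaller than $N(t)$. So $0\leq\eta\leq1$, and $\eta$ vanishes near $0$. We have
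\[
Q_\eta(s)=\prod_{i=1}^n(1+d_is)^{-\alpha}\prod_{j=1}^m(1+s/\lambda_j).
\]
This tends to $0$ as $s\to\infty$, so there is no atom at zero, and $Q_\eta$ is the Laplace transform of a mixture $q$ of exponential densities. By H\"older's inequality $q$ is log-convex, which is condition (b) with $x_0=0$.

For large $s$ we can expand $Q_\eta(s)=\sum_{k\geq0}c_ks^{-\kappa-k}$, where $c_0>0$ and $|c_k|$ grows at most geometrically. By uniqueness of Laplace transforms, $q(x)=x^{\kappa-1}\sum_{k\geq0}c_kx^k/\Gamma(\kappa+k)$. The series defines an entire function, which is positive at $0$ and on $(0,\infty)$. This is condition (a), so $q$ is regular. The density of $S_d$ is the convolution of $q$ with the exponential densities of rates $\lambda_1,\ldots,\lambda_m$, and Lemma \ref{lem:step} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:schur}}\label{sec:schur}

For $d\in(0,\infty)^n$ let $f=f_d$ be the density of $S_d$ and $\rho=\rho_d$ its score. Rescaling the convolution integral to the standard simplex gives
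\begin{equation}\label{eq:density}
f_d(x)=\frac{x^{n\alpha-1}}{\Gamma(n\alpha)\prod_id_i^\alpha}\,\E e^{-xL},\qquad L=\sum_{i=1}^n\frac{W_i}{d_i},
\end{equation}
where $(W_1,\ldots,W_n)$ has the Dirichlet distribution with all parameters equal to $\alpha$. Therefore
\begin{equation}\label{eq:score}
\rho(x)=\frac{1-n\alpha}{x}+\ell(x),
\end{equation}
where $\ell(x)$ and $-\ell'(x)$ are the mean and the variance of $L$ under the probability measure with density proportional to $e^{-xL}$. In particular $1/\max_i d_i\leq\ell\leq1/\min_i d_i$, and $\ell'$ is nonpositive and bounded. So $\rho$ and $\rho'$ are bounded on $[y,\infty)$ for every $y>0$, and the function
\[
\psi(y)=\psi_d(y)=\E\rho(S_d+y),\qquad y>0,
\]
has derivative $\psi'(y)=\E\rho'(S_d+y)$. It governs the dependence of the entropy on the weights.

\begin{lemma}\label{lem:derivative}
The function $d\mapsto h(S_d)$ is $C^1$ on $(0,\infty)^n$, and
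\[
\frac{\partial}{\partial d_i}h(S_d)=\alpha\int_0^\infty\psi_d(d_it)e^{-t}\dd t,
\]
the integral being absolutely convergent.
\end{lemma}

\begin{proof}
Let $\Lambda(c,d)=-\E\ln f_c(S_d)$, which is finite by \eqref{eq:density}. By \eqref{eq:density}, \eqref{eq:score} and the bound $X_i/S_d\leq1/d_i$, the first partial derivatives of $\ln f_c(S_d)$ in $c$ and $d$ are bounded by $C(1+\sum_jX_j)$, locally uniformly in $(c,d)$. Hence $\Lambda$ is $C^1$ and may be differentiated under the expectation. Since relative entropy is nonnegative, $\Lambda(\cdot,d)$ has a minimum at $c=d$, so its gradient vanishes there. As $h(S_d)=\Lambda(d,d)$, we get
\[
\frac{\partial}{\partial d_i}h(S_d)=\E\big[X_i\rho_d(S_d)\big].
\]
Multiplying the Gamma$(\alpha)$ density by $x/\alpha$ gives the Gamma$(\alpha+1)$ density. The last expectation, which converges absolutely, is thus equal to $\alpha\E\rho_d(S_d+d_i\mathcal E)$, where $\mathcal E$ is an independent standard exponential variable.
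\end{proof}

If $\rho$ were concave on the whole half-line, the next lemma would follow by comparing $\rho$ with its tangents. Regularity gives concavity only up to the maximum of $\rho$, and a different argument is needed beyond that point.

\begin{lemma}\label{lem:star}
For every $d\in(0,\infty)^n$ the function $\psi(y)/y$ is strictly decreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $y>0$ and put $T(x)=\rho(x+y)-y\rho'(x+y)$. We have to show that
\[
\psi(y)-y\psi'(y)=\int_0^\infty Tf>0.
\]
By Lemma \ref{lem:regular}, $f$ is regular. Let $x_0$ be the corresponding point. If $x_0<\infty$, then $\rho$ is nonincreasing on $(x_0,\infty)$, and by \eqref{eq:score} its limit at infinity is at least $1/\max_id_i$. Hence
\begin{equation}\label{eq:T}
T(x)\geq1/\max_id_i>0\qquad\text{whenever }x+y>x_0.
\end{equation}
This settles the case $y\geq x_0$.

Suppose that $y<x_0$ and let $w=x_0-y\in(0,\infty]$. Since $\rho'$ is positive somewhere and $\ell'\leq0$, formula \eqref{eq:score} forces $n\alpha>1$. So $f'$ is integrable and $f$ tends to $0$ both at $0$ and at $\infty$. Strict concavity of $\rho$ on $(0,x_0)$ gives $T>\rho$ on $(0,w)$, and thus
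\begin{equation}\label{eq:left}
\int_0^wTf>\int_0^w\rho f=-f(w).
\end{equation}
If $w=\infty$, we are done. Otherwise define $M(x)=\int_w^xT$ for $x\geq w$. Then
\[
M(x)=\int_{x_0}^{x+y}\rho+y\rho(x_0)-y\rho(x+y),
\]
which can be rearranged as
\[
M(x)-\int_w^x\rho=\int_w^{x_0}\big(\rho(x_0)-\rho(t)\big)\dd t+\int_x^{x+y}\big(\rho(t)-\rho(x+y)\big)\dd t.
\]
The right-hand side is nonnegative. Indeed, $\rho$ attains its maximum at $x_0$, so the first integrand is nonnegative. The second integrand is nonnegative for $t\geq x_0$. The remaining values of $t$, if any, belong to $[w,x_0)$, where the sum of the two integrands is $\rho(x_0)-\rho(x+y)\geq0$. It follows that
\[
f(x)=f(w)\exp\Big(-\int_w^x\rho\Big)\geq f(w)e^{-M(x)},\qquad x\geq w.
\]
By \eqref{eq:T}, $M'=T>0$ on $(w,\infty)$ and $M(x)\to\infty$. Consequently
\[
\int_w^\infty Tf\geq f(w)\int_w^\infty M'e^{-M}=f(w).
\]
Adding this to \eqref{eq:left} proves the lemma.
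\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
By Lemma \ref{lem:derivative}, for $d\in(0,\infty)^n$,
\[
\frac1{d_i}\frac{\partial}{\partial d_i}h(S_d)=\alpha\int_0^\infty\frac{\psi_d(d_it)}{d_it}\,te^{-t}\dd t.
\]
The function $\psi_d$ is the same for all $i$, so Lemma \ref{lem:star} yields
\begin{equation}\label{eq:ostrowski}
\frac1{d_1}\frac{\partial}{\partial d_1}h(S_d)<\frac1{d_2}\frac{\partial}{\partial d_2}h(S_d)\qquad\text{if }d_1>d_2.
\end{equation}

Permuting the weights does not change the entropy. Suppose that $a^2\prec b^2$ and $a$ is not a permutation of $b$. Then, up to permutations, $a^2$ is reached from $b^2$ by a finite nonempty sequence of transfers, each replacing two coordinates $u>w\geq0$ by $u-t_0$ and $w+t_0$, where $0<t_0\leq(u-w)/2$, see \cite[Chapter 2]{MOA}. It suffices to show that a transfer strictly increases the entropy.

Let the transfer act on the first two coordinates. We discard those of the other weights that vanish, which only lowers $n$. For $0\leq t\leq t_0$ let $k(t)$ be the entropy of $S_d$ with $d_1=\sqrt{u-t}$, $d_2=\sqrt{w+t}$ and the other weights unchanged. The function $k$ is continuous on $(0,t_0]$, and \eqref{eq:ostrowski} gives $k'>0$ on $(0,t_0)$. It remains to check that $\liminf_{t\to0^+}k(t)\geq k(0)$. For $w>0$ this follows from Lemma \ref{lem:derivative}. For $w=0$, note that removing an independent summand does not increase entropy, so
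\[
k(t)\geq h\Big(\sqrt{u-t}\,X_1+\sum_{i\geq3}d_iX_i\Big).
\]
The right-hand side tends to $k(0)$ by Lemma \ref{lem:derivative} applied with one summand fewer.
\end{proof}

\section{The method of matching phases}\label{sec:phases}

The usual way to prove $h(X)\leq h(V)$ is to show that $-\E\ln p(X)\leq-\E\ln p(V)$, where $p$ is the density of $V$. This cannot give Theorem \ref{thm:signed}, even after a translation of $X$. For instance, let $X$ be Gamma$(2)$ and $V=V_1$, so that $p(x)=\frac12e^{-|x|}$ and $|\phi_X|=\phi_V$. The formula $\E|Y|=\frac2\pi\int_0^\infty(1-\operatorname{Re}\phi_Y(s))s^{-2}\dd s$ shows that $\E|X-c|>\E|V|$ for every $c$.

Instead, we write $\ln p$ as a superposition of cosines and translate each cosine separately, so that it agrees in phase with $\phi_X$. It turns out that this operation does not increase the integral of $p$. The following class of densities is suited to the argument.

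\begin{definition}
A probability density $p$ on $\R$ is \emph{admissible} if it has finite second moment and finite entropy, and $p(x)=e^{-H(x^2)}$ for $x\neq0$, where $H'$ is completely monotone on $(0,\infty)$.
\end{definition}

\noindent By Bernstein's theorem, the last condition means that
\begin{equation}\label{eq:bernstein}
H'(z)=\int_{[0,\infty)}e^{-tz}\dd\mu(t),\qquad z>0,
\end{equation}
for a positive measure $\mu$, which is necessarily finite on bounded sets.

\begin{thm}\label{thm:modulus}
Let $V$ have an admissible density, and let $X$ have a density and finite second moment. If $|\phi_X(s)|\geq\phi_V(s)$ for all $s\in\R$, then $h(X)\leq h(V)$. Equality holds exactly when $X-\E X\sim V$.
\end{thm}

The proof rests on two lemmas.

\begin{lemma}\label{lem:majorant}
Let $\varepsilon>0$ and let $\nu$ be a finite positive measure on $(0,\infty)$. For a Borel function $\theta:(0,\infty)\to\R$ put
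\[
w_\theta(x)=\exp\Big(-\varepsilon x^2+\int\cos\big(sx-\theta(s)\big)\dd\nu(s)\Big).
\]
Then $|\widehat{w_\theta}|\leq\widehat{w_0}$ on $\R$.
\end{lemma}

\begin{proof}
Let $\sigma_\theta$ be the complex measure on $\R$ which is the sum of $\frac12e^{-i\theta}\nu$ and the mirror image of $\frac12e^{i\theta}\nu$. The integral in the exponent equals $\int e^{isx}\dd\sigma_\theta(s)$. The variation measure of $\sigma_\theta$ is $\sigma_0$, so $|\sigma_\theta^{*k}|\leq\sigma_0^{*k}$ for every $k\geq0$. Let $\gamma>0$ be the Fourier transform of $e^{-\varepsilon x^2}$. Expanding the exponential and using Fubini's theorem, we get
\[
\widehat{w_\theta}(t)=\sum_{k=0}^\infty\frac1{k!}\int\gamma(t+s)\dd\sigma_\theta^{*k}(s).
\]
The modulus of each term is at most the corresponding term for $\theta=0$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $p$ be admissible. There exist $c_m\in\R$, $\varepsilon_m>0$ and finite positive measures $\nu_m$ on $(0,\infty)$ such that the functions
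\[
p_m(x)=\exp\Big(c_m-\varepsilon_mx^2+\int\cos(sx)\dd\nu_m(s)\Big)
\]
satisfy $\sqrt{p_m}\to\sqrt p$ in $L^2(\R)$ and $\int p\ln p_m\to\int p\ln p$.
\end{lemma}

\begin{proof}
With $\mu$ as in \eqref{eq:bernstein}, let $\varepsilon_m=\mu([0,1/m))+1/m$ and define $H_m$ by
\[
H_m(1)=H(1),\qquad H_m'(z)=\varepsilon_m+\int_{[1/m,m]}e^{-tz}\dd\mu(t).
\]
Up to an additive constant, $-H_m(x^2)$ equals $-\varepsilon_mx^2+\int_{[1/m,m]}t^{-1}e^{-tx^2}\dd\mu(t)$. Each $e^{-tx^2}$ is the cosine transform of a probability density on $(0,\infty)$, so $p_m(x)=e^{-H_m(x^2)}$ has the required form.

We have $H_m'\to H'$ pointwise and $0<H_m'\leq\varepsilon_1+H'$. Hence $H_m\to H$ pointwise, and
\[
H(z)-\varepsilon_1\leq H_m(z)\leq H(1)\quad(z\leq1),\qquad H_m(z)\leq H(1)+(\varepsilon_1+H'(1))z\quad(z\geq1).
\]
Moreover, $H'(z)-H_m'(z)\leq\int_{(1,\infty)}e^{-tz}\dd\mu(t)$, and the integral of the right-hand side over $z\geq1$ is at most $H'(1)$. Thus $H_m\geq H-H'(1)$ on $[1,\infty)$. Altogether, for a constant $C$ independent of $m$,
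\[
p_m\leq Cp,\qquad|\ln p_m(x)|\leq|\ln p(x)|+C(1+x^2).
\]
Both assertions follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
We may assume that $\E X=0$ and $h(X)>-\infty$. Let $f$ and $p$ be the densities of $X$ and $V$, and put $u=\sqrt f$, $v=\sqrt p$. Expanding the hypothesis to second order at $s=0$ gives $\E X^2\leq\E V^2$. Write $\phi_X=|\phi_X|e^{i\theta}$ with a Borel function $\theta$. Then
\[
\E\cos\big(sX-\theta(s)\big)=|\phi_X(s)|\geq\E\cos(sV).
\]
Take $p_m$ from Lemma \ref{lem:approx} and let
\[
q_m(x)=\exp\Big(c_m-\varepsilon_mx^2+\int\cos\big(sx-\theta(s)\big)\dd\nu_m(s)\Big).
\]
The two inequalities just noted give $\E\ln q_m(X)\geq\E\ln p_m(V)$. Together with $\ln t\leq2(\sqrt t-1)$, this yields
\[
-\E\ln p_m(V)-h(X)\geq-\int_{\{f>0\}}f\ln\frac{q_m}{f}\geq2-2\int u\sqrt{q_m}.
\]
By Plancherel's theorem and Lemma \ref{lem:majorant}, applied with $\varepsilon_m/2$ and $\nu_m/2$,
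\[
\int u\sqrt{q_m}\leq\frac1{2\pi}\int|\widehat u|\,\big|\widehat{\sqrt{q_m}}\big|\leq\frac1{2\pi}\int|\widehat u|\,\widehat{\sqrt{p_m}}.
\]
We let $m\to\infty$. Since $\widehat v$ is real and $\int|\widehat u|^2=\int\widehat v^{\,2}=2\pi$, the result is
\begin{equation}\label{eq:deficit}
h(V)-h(X)\geq2-\frac1\pi\int|\widehat u|\,\widehat v=\frac1{2\pi}\int\big(|\widehat u|-\widehat v\big)^2\geq0.
\end{equation}

Now suppose that $h(X)=h(V)$. The functions $u$ and $v$ are integrable, by the Cauchy--Schwarz inequality and the finiteness of second moments. So $\widehat u$ and $\widehat v$ are continuous, and \eqref{eq:deficit} gives $|\widehat u|=\widehat v$ everywhere. Complete monotonicity of $H'$ implies that of $e^{-H/2}$. Hence $v$ is a mixture of the functions $e^{-tx^2}$, with no mass at $t=0$ because $v$ is integrable, and therefore $\widehat v>0$ everywhere. Thus $\widehat u=\chi\widehat v$, where $\chi$ is continuous, $|\chi|=1$ and $\chi(0)=1$. For every $t$,
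\[
2\pi|\phi_X(t)|=\Big|\int\chi(s)\chi(t-s)\,\widehat v(s)\widehat v(t-s)\dd s\Big|\leq\int\widehat v(s)\widehat v(t-s)\dd s=2\pi\phi_V(t).
\]
By the hypothesis this is an equality. Consequently $\chi(s)\chi(t-s)$ does not depend on $s$, and so it equals $\chi(t)$. The continuous solutions of this equation with $|\chi|=1$ are $\chi(s)=e^{ibs}$, $b\in\R$. Hence $f$ is a translate of $p$, and $b=0$ as both have mean zero. The converse is clear.
\end{proof}

\section{Proof of Theorem \ref{thm:signed}}\label{sec:signed}

Let $K_\tau$ be the modified Bessel function of the second kind. We rely on the theorem of Grosswald \cite{Gr} and Ismail \cite{Is}, in the form given in \cite{Is}: for every real $\tau$, the function
\begin{equation}\label{eq:ismail}
z\mapsto\frac{K_{\tau-1}(\sqrt z)}{\sqrt z\,K_\tau(\sqrt z)}
\end{equation}
is completely monotone on $(0,\infty)$.

\begin{lemma}\label{lem:vg}
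For every $\beta>0$ the density of $V_\beta$ is admissible.
\end{lemma}

\begin{proof}
The variance of $V_\beta$ is finite, and its entropy is at least that of Gamma$(\beta)$, so the entropy is finite too. Its characteristic function is $(1+s^2)^{-\beta}$, and its density is given by the classical formula
\[
p(x)=\frac{|x|^\tau K_\tau(|x|)}{2^\tau\sqrt\pi\,\Gamma(\beta)},\qquad\tau=\beta-\tfrac12.
\]
Since $(x^\tau K_\tau(x))'=-x^\tau K_{\tau-1}(x)$, the derivative of $H(z)=-\ln p(\sqrt z)$ is one half of the function \eqref{eq:ismail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Let $X=\sqrt n\,S_d$ and $V=V_{n\alpha/2}$. The inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
|\phi_X(s)|=\prod_{i=1}^n(1+nd_i^2s^2)^{-\alpha/2}\geq(1+s^2)^{-n\alpha/2}=\phi_V(s).
\end{equation}
By Lemma \ref{lem:vg} and Theorem \ref{thm:modulus} we have $h(X)\leq h(V)$, which is the desired bound.

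If equality holds, then $X$ is distributed as a translate of $V$. Then \eqref{eq:amgm} is an equality, so $d_i^2=1/n$ for all $i$. Also the third cumulant of $S_d$, which is $2\alpha\sum_id_i^3$, vanishes. So there are as many positive weights as negative ones. Conversely, for such weights $X\sim V$.
\end{proof}

\section{Channel capacities}\label{sec:capacity}

An additive channel with noise $N$ and input power at most $P$ has capacity
\[
C_P(N)=\sup\big(h(X+N)-h(N)\big),
\]
where $X$ runs over random variables independent of $N$ with $\var(X)\leq P$. In \cite{BNZ} the capacity was bounded from below for noises that are nonnegative combinations of gamma variables. Theorem \ref{thm:signed} gives a bound for sources of either sign.

\begin{cor}
Let $N=\sum_{i=1}^na_iX_i$, where the $X_i$ are i.i.d.\ Gamma$(\alpha)$ and $a\in\R^n\setminus\{0\}$, and let $P_N=\var(N)$. Then
\[
C_P(N)\geq\frac12\ln\Big(1+\frac{P}{P_N}\,e^{2D(V_{n\alpha/2})}\Big).
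\]
\end{cor}

\begin{proof}
Shannon's bound \cite[Theorem 18]{Sh} states that $C_P(N)\geq\frac12\ln(1+2\pi ePe^{-2h(N)})$. We have $2\pi e\,e^{-2h(N)}=e^{2D(N)}/P_N$. Since $D$ is invariant under scaling, Theorem \ref{thm:signed} gives $D(N)\geq D(V_{n\alpha/2})$.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{question}
For gamma summands, the part of Problem \ref{prob} that remains open is the case of $S^{n-1}$ with $n=2k+1\geq3$. Here the weights cannot both have equal moduli and make the third cumulant vanish. Does every maximizer consist, up to a global sign, of $k+1$ equal positive weights and $k$ equal negative weights?
\end{question}

\begin{question}
For which orders do Theorems \ref{thm:schur} and \ref{thm:signed} hold for R\'enyi entropy? For order $2$, both inequalities follow from Plancherel's theorem and the product formula in \eqref{eq:amgm}. For order $\infty$, Theorem \ref{thm:signed} fails: the maximum of the Gamma$(2)$ density is $1/e$, whereas that of the density of $V_1$ is $1/2$.
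\end{question}

\section{More on the methods}\label{sec:more}

\subsection{Exponential factors}
Splitting a density into exponential factors and a mixture of exponentials, as in Lemma \ref{lem:regular}, is a known device. Simon \cite{Si} and Kwa\'snicki \cite{Kw} used it to count the zeros of the derivatives of a density. Here it is combined with the equations \eqref{eq:ode}, which control the derivatives of the logarithm of the density. The size-biasing identity in Lemma \ref{lem:derivative} is also standard, see \cite{BTT} for its use in extremal problems for moments.

\subsection{Test densities and majorants}
Bounding the entropy of a weighted sum by means of a test density is the starting point of \cite{Yu,ENT,BNZ,CST}. In those works the test density belongs to the sum with the larger entropy, while in Section \ref{sec:phases} it depends also on the variable whose entropy is being estimated. Lemma \ref{lem:majorant} is an exponential version of the majorant property of even powers observed by Hardy and Littlewood \cite{HL}, and the same expansion underlies the diamagnetic inequality for partition functions in statistical mechanics. Passing from $\widehat u$ to $|\widehat u|$ and deducing from equality that the phase is linear has a counterpart in the work of Lenzmann and Sok \cite{LS} on Fourier rearrangement.

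\end{document}
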